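\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\supp{\mathop{\rm supp}\nolimits}
\def\vis{\mathop{\rm vis}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Every Anosov Finsler surface is equivalent to one of negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first show that on a closed oriented surface any Finsler metric with Anosov geodesic flow can be deformed to one of negative curvature without changing the flow. The deformation is uniformly small and works in families, so the negatively curved metrics and the Anosov metrics have the same homotopy type. The second part applies this to the Teichm\"uller space for $SL(\infty,\R)$ proposed by N.Hitchin. The flat connections which come from negatively curved Finsler metrics turn out to be exactly those whose holonomy defines an Anosov Reeb flow on the unit tangent bundle.
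\end{abstract}

\centerline{MSC classification: 53C60 37D40 53D10}

\section{Introduction}
A metric of negative curvature on a closed surface $\Sigma$ has an Anosov geodesic flow. The converse is false: there are Anosov metrics with focal points \cite{Gul}, and even Anosov surfaces embedded in $\R^3$ \cite{DP}. In Riemannian geometry the positive curvature of these examples cannot be removed while keeping the flow, because an Anosov surface is determined by its marked length spectrum \cite{GLP}.

This distinction matters for the programme of Hitchin \cite{Hit}. He attaches to a negatively curved Finsler metric a flat connection with structure group the Hamiltonian diffeomorphisms of $S^1\times\R$, regarded as $SL(\infty,\R)$, and asks for a moduli space which extends the classical Teichm\"uller space. In the classical case uniformization says exactly which representations come from metrics. Here the holonomy sees only the geodesic flow, whereas the curvature depends on how the phase space is fibred over $\Sigma$, so it is not clear what negative curvature means for the connection.

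The first part of this paper shows that it means the Anosov property and nothing more. We prove in Theorem \ref{main} that every Anosov Finsler metric, and in particular every Anosov Riemannian metric, can be moved by a small contact isotopy to a Finsler metric of negative curvature. The geodesic flow and the marked length spectrum are unchanged. The construction works with parameters, and it follows that the inclusion of the negatively curved metrics in the Anosov ones is a homotopy equivalence. In the second part we obtain the corresponding uniformization theorem, Theorem \ref{unif}: every Anosov Reeb flow on the unit tangent bundle is smoothly conjugate to the geodesic flow of a negatively curved Finsler metric.

The method is to keep the contact form and corrugate the fibres. A fibre has a slope $u$ relative to the stable and unstable directions, and the curvature is essentially the Schwarzian derivative of $u$ along the flow. In Section \ref{aver} we show that any increasing quantity is an average of others which satisfy a strong convexity condition. In Section \ref{corr} we realize such an average by an oscillation of the fibres, using the position of a point in the distant future as the phase. Doing this twice, once in each direction of time, makes the curvature negative. Realizing an average by oscillations is the idea behind convex integration \cite{Gro} and laminates \cite{MS}. What is particular here is that the inequality involves derivatives along recurrent orbits, and the margin needed to correct it has to be borrowed from far along the orbit.

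The nearest earlier results deform the flow as well as the metric. Guglielmo and Ruggiero \cite{GR} join the members of a special class of Anosov Riemannian metrics to negatively curved ones, and Gu and Shi \cite{GS} describe the deformation space of a transitive three-dimensional Anosov flow without reference to a metric. The second part rests on Ghys's topological classification \cite{Gh}. It is related to the smoothing of orbit equivalences by Bowden and Massoni \cite{BM}, and to the realization of quasi-Fuchsian flows as thermostats by Ceki\'c and Paternain \cite{CP}.

Our metrics are in general not reversible, and we make no claim in higher dimensions. We also do not prove that the moduli space is contractible, a question raised in \cite{Hit}. Standard facts about Anosov flows are taken from \cite{FH}.

\section{Finsler surfaces}
\subsection{Legendrian fibrations}\label{leg}
Let $\Sigma$ be a closed oriented surface of genus greater than one, $\Gamma$ its fundamental group and $U$ the circle bundle of rays in $T^*\Sigma$. Finsler metrics will be smooth and strongly convex. The unit covectors of such a metric embed $U$ in $T^*\Sigma$, and the canonical one-form restricts to a contact form $\omega$ whose Reeb vector field $X$ generates the geodesic flow $\varphi_t$. As in \cite{Br}, \cite{Hit} there is a frame $X,Y,Z$ dual to $\omega,\theta,\eta$, with $Z$ tangent to the fibres and
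\begin{equation}\label{frame}
[Z,X]=Y,\qquad [X,Y]=KZ,\qquad d\omega=\eta\wedge\theta .
\end{equation}
The function $K$ on $U$ is the curvature. If $K<0$ the flow is Anosov \cite{Fo}.

The contact structure $\ker\omega$ is the same for all metrics. Any positive multiple of $\omega$, which we denote for the moment by the same letter, comes from a hypersurface meeting each cotangent space in a starshaped curve $p(\phi)$. If $X$ is its Reeb field and $Z=\partial/\partial\phi$, then $p'(X)=0$ and $d\omega(Z,[Z,X])=-p''(X)$. So the curves are strongly convex, and the form is that of a Finsler metric, precisely when $d\omega(Z,[Z,X])$ is nowhere zero.

We call two metrics {\it equivalent} if their forms are $\omega$ and $\Psi^*\omega$, where $\Psi$ is isotopic to the identity through contact transformations. Equivalent metrics have conjugate geodesic flows and the same marked length spectrum. Since $\Psi$ takes the pair $(\Psi^*\omega,Z)$ to $(\omega,\Psi_*Z)$, we may equally keep the form fixed and move the Legendrian fibration.

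\subsection{The slope}
Suppose now that the flow is Anosov, so that $\ker\omega=E^u\oplus E^s$. For a Finsler metric the fibres are transverse to both $E^u$ and $E^s$ \cite{PP}. Writing $Z=Z^u+Z^s$, we define the {\it slope} of the fibration to be the section $u$ of the line bundle $L=\Hom(E^u,E^s)$ with $u(Z^u)=Z^s$.

Along an orbit choose flow-invariant vectors $e^u\in E^u$, $e^s\in E^s$ with $d\omega(e^s,e^u)=1$. This orients $L$ and turns a section $m$ into a function $m(t)$, well defined up to a positive constant. We use a prime for its derivative. By hyperbolicity, a continuous positive section of $L$ grows exponentially as $t\rightarrow\infty$ and decays exponentially as $t\rightarrow-\infty$.

For $r=1,2$ we call a positive section $m$ {\it $r$-convex} if
$$(m^{-1/r})''>0 .$$
A positive convex function which tends to zero is decreasing, so this implies $m'>0$.

\begin{prp}\label{slope}
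Let $\omega$ be a positive multiple of a Finsler form, with Anosov Reeb flow, and suppose the fibres are transverse to $E^u$ and $E^s$. Then $\omega$ is a Finsler form if and only if $u'>0$. The curvature is negative if and only if $u'$ is $2$-convex, and in that case $u''>0$.
\end{prp}
\begin{prf}
Write $Z=z(t)(e^u+u(t)e^s)$. Since $Z'=[X,Z]$ we have $d\omega(Z,[Z,X])=z^2u'$, so $u'>0$ gives a Finsler metric. Conversely, for a Finsler metric and the frame (\ref{frame}) we have $z^2u'=1$ and $Z''=-KZ$. Hence $|z|=(u')^{-1/2}$ satisfies $|z|''=-K|z|$.
\end{prf}

\begin{ex}
For a hyperbolic metric $u=e^{2t}$ up to a constant, $|z|$ is a multiple of $e^{-t}$, and $K=-1$.
\end{ex}

Replacing $\omega$ by $-\omega$ reverses the flow, interchanges $E^u$ and $E^s$, and replaces $u$ by $1/u$. So $u''>0$ says that the slope for the reversed flow is $1$-convex. Propositions \ref{marks} to \ref{ham} below hold equally for $\omega$ and $-\omega$.

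\section{Averages}\label{aver}
From now on the Anosov metric depends continuously, in the $C^\infty$ topology, on a parameter $b$ in a compact ball $B$, and $B_0\subset B$ is a closed subset. For a single metric take $B$ to be a point and $B_0$ empty. We usually suppress $b$, and all estimates are uniform in it.

Call a section {\it regular} if it and all its derivatives along the flow are continuous, jointly with $b$. The slope is regular, because $Z$ is smooth and the splitting is continuous and invariant. For a section $m$ of $L$ put $\|m\|_k=\sup\sum_{i\le k}|m^{(i)}/u|$.

We shall also use sections $M(p,q)$ over $U\times U$, with $L$ pulled back from the first factor and the prime referring to the diagonal flow. If $\mu$ is the Liouville probability measure, the {\it mean} of $M$ is
$$\overline M(p)=\int_U M(p,q)\,d\mu(q).$$
Since $\mu$ is invariant, taking the mean commutes with differentiation.

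\subsection{Marking the orbits}
We need a sparse set of marks on the orbits. All the vector fields $X$ in the family are transverse to the contact structure. We can therefore choose a small disc $\Delta\subset U$, transverse to all of them, which is a union of arcs of fibres. Let $|\cdot|$ denote the flux of $\mu$ through $\Delta$, so that $\mu=dz\,dt$ in a flow box over $\Delta$, where $dz$ is the flux measure.

\begin{prp}\label{marks}
For large $T$ put $\sigma=|\Delta|/T^2$. There is a continuous compactly supported function $\chi:B\times\Delta\rightarrow[0,1]$ such that no orbit meets $\{\chi>0\}$ twice within time $3T$, and such that for each $b$ the sets $\supp\chi$ and $\{\chi=1\}$ both have measure $\sigma(1+o(1))$ as $T\rightarrow\infty$.
\end{prp}
\begin{prf}
Let $x$ be a coordinate on $\Delta$ which is constant on the arcs. For an interval $A\subset\R/\Z$ of length $T^{-2}$ put $A_k=\{z\in\Delta:kx(z)\in A\}$. Then $|A_k|\rightarrow\sigma$ as $k\rightarrow\infty$.

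Because $u$ is strictly increasing, the flow never carries the fibre direction to itself. So if $R$ is any branch of a return map to $\Delta$, the functions $x$ and $x\circ R$ are local coordinates. It follows that, as $k\rightarrow\infty$, the set $A_k\cap R^{-1}A_k$ occupies a proportion $T^{-4}$ of the domain of $R$. An orbit crosses $\Delta$ only $O(T)$ times within time $4T$. Hence for large $k$ the points of $A_k$ which meet $A_k$ again within time $4T$, forwards or backwards, have measure $O(T^{-3})=o(\sigma)$. The same is true if we replace the second $A_k$ by the set $A_k'$ obtained by doubling $A$ and slightly enlarging $\Delta$.

Take a continuous function supported in $A_k$ and equal to $1$ on all but a proportion $1/T$ of it. Multiply it by the product, over the other crossing times $t$, of $1-c(t)\chi'(\varphi_tz)$. Here $\chi'$ is a cut-off equal to $1$ on $A_k$ and supported in $A_k'$, and $c$ is a cut-off equal to $1$ for $|t|\le3T$ and $0$ for $|t|\ge4T$. The result is $\chi$.
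\end{prf}

\subsection{Convex sections}
An average of increasing sections is increasing. The next result says that this is the only restriction on an average of $r$-convex ones.

\begin{prp}\label{mix}
Let $r=1$ or $2$, and let $m$ be a positive regular section of $L$ with $m'>0$ which is $r$-convex over $B_0$. Then there is a positive regular $r$-convex section $M$ over $U\times U$ whose mean is $m$, and which equals $m$ over $B_0$.
\end{prp}
\begin{prf}
The idea is that $M$ is usually equal to a small $r$-convex section, but at each mark it jumps to a great height and stays almost constant until the small section has caught up. The increase of $m$ is the average of these jumps.

Put $f=m^{-1/r}$. Then $f'\le-af$ for some $a>0$. Choose a compact neighbourhood $B_1$ of $B_0$ such that $m$ is $r$-convex over a slightly larger neighbourhood. Given a small $\delta>0$, there is a regular $g_0>0$ with
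$$g_0''>0,\qquad w=m'-(g_0^{-r})'>0,\qquad g_0^{-r}=(1-\delta)m\ \mbox{ over }B_1 .$$
Indeed $\tilde f(t)=\int_t^\infty f$ has $\tilde f''=-f'>0$, so $C\tilde f$ satisfies the two inequalities for large $C$. Within the larger neighbourhood we pass from $(1-\delta)^{-1/r}f$ through larger multiples of $f$ to $Cf$, and then linearly to $C\tilde f$. Note that
\begin{equation}\label{base}
g_0(0)=\int_0^\infty s\,g_0''(s)\,ds,\qquad m(0)=g_0(0)^{-r}+\int_{-\infty}^0w(\tau)\,d\tau .
\end{equation}

Let $\alpha:\R\rightarrow[0,1]$ be smooth, supported in $[-1,T+1]$, equal to $1$ exactly on $[0,T]$, and with its shape at the two ends independent of $T$. Let $\beta\ge0$ be a smooth function supported in $[0,1]$ with integral $1$. For a point $(p,q)$, let $\tau$ run over the times when the orbit of $q$ crosses $\Delta$, put $\chi_\tau=\chi(\varphi_\tau q)$, and call $\tau$ a {\it mark} if $\chi_\tau>0$. Evaluating $g_0$ and $w$ along the orbit of $p$, define
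$$\nu(t)=g_0''(t)\Big(1-(1-\sigma^2)\sum_\tau\chi_\tau\alpha(t-\tau)\Big)+\frac1T\sum_\tau\chi_\tau\Big(\frac{\sigma}{w(\tau)}\Big)^{1/r}\beta(t-\tau-T),$$
$$g(t)=\int_t^\infty(s-t)\,\nu(s)\,ds .$$
This is a positive regular section over $U\times U$, and $g''=\nu>0$ because the marks are $3T$ apart.

We claim that $\overline{g^{-r}}/m\rightarrow1$ uniformly as $T\rightarrow\infty$. Normalize by $m(0)=1$ and evaluate at $t=0$. The constants below are independent of $T$. Since $g_0''$ and $w^{-1/r}$ are comparable to $f$, they decay exponentially in forward time. There is at most one mark $\tau$ in $[-T-1,T]$, and earlier marks have no effect. There are three cases.
\begin{enumerate}
\item[(a)] There is no mark in $[-T-1,T]$. These $q$ have measure $1-O(1/T)$. We have $\nu=g_0''$ on $[0,T-1]$, and the later marks make an exponentially small difference. So $g,g',g''$ differ from $g_0,g_0',g_0''$ by $o(1)$, and the contribution to the mean tends to $g_0(0)^{-r}$.
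\item[(b)] There is a mark with $\tau\ge2$, or $\tau\le-T+1$, or $\chi_\tau\le1/2$. Then $\nu\ge g_0''/2$ on $[0,1]$ or on $[2,3]$, so $g$ is bounded below. The contribution is $O(\sigma T)=o(1)$.
\item[(c)] There is a mark with $-T+1<\tau<2$ and $\chi_\tau>1/2$. The second term of $\nu$ gives
$$g\ge\frac{T+\tau}{2T}\Big(\frac\sigma{w(\tau)}\Big)^{1/r},\quad\mbox{hence}\quad\sigma g^{-r}\le C(1+|\tau|)^2e^{-a|\tau|}.$$
The bound is integrable in $\tau$. The set where $0<\chi<1$ has measure $o(\sigma)$, so we may assume $\chi_\tau=1$. For fixed $\tau>0$ we have $\alpha(t-\tau)<1$ on $[0,\tau)$, so $g$ is bounded below and $\sigma g^{-r}\rightarrow0$. For fixed $\tau<0$ we have
$$g=\Big(\frac\sigma{w(\tau)}\Big)^{1/r}(1+o(1))+O(\sigma^2)+O(e^{-aT/2}),$$
so $\sigma g^{-r}\rightarrow w(\tau)$. By dominated convergence the contribution tends to $\int_{-\infty}^0w$.
\end{enumerate}
The claim now follows from (\ref{base}).

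Next let $\lambda:B\rightarrow[0,1]$ be continuous, equal to $0$ on $B_0$ and to $1$ outside $B_1$, and put
$$g_\lambda=(1-\lambda)f+\lambda g,\qquad E=m-\overline{g_\lambda^{-r}} .$$
Then $g_\lambda''>0$, and $E=0$ over $B_0$. Outside $B_1$ we have shown that $E/m=o(1)$. Over $B_1$ we have $-o(1)\le E/m\le\delta+o(1)$, the first inequality by the convexity of $g\mapsto g^{-r}$ and the second by case (a).

For fixed $q$, the section $g_\lambda$ is a superposition, with non-negative coefficients independent of $p$, of values of $f$, $g_0''$ and $w^{-1/r}$ along the orbit of $p$. So if we move only $p$ along the flow, its $k$th derivative is bounded by $C_kg_\lambda$, with $C_k$ independent of $T$. Over $B_1$ the constant is also independent of $\delta$, since there $w=\delta m'$. Hence $\|E\|_3$ is bounded. By the interpolation inequality for functions on a line, $\|E\|_2=o(1)$ outside $B_1$, and $\|E\|_2\le C\delta^{1/3}+o(1)$ over $B_1$.

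It remains to correct the mean. The set $\varphi_{[-T-2,T+2]}(\supp\chi)$ is compact and has measure $O(1/T)$. Take a continuous function with values in $[0,2]$ and integral $1$ which vanishes on it, and convolve along the flow over unit time. This gives a regular function $\rho(q)$ with integral $1$, supported in case (a), whose first two derivatives are bounded independently of $T$. Put
$$M(p,q)=g_\lambda(p,q)^{-r}+E(p)\rho(q).$$
Its mean is $m$, and $M=m$ over $B_0$. Off the support of $\rho$ we have $M^{-1/r}=g_\lambda$. On the support, $g_\lambda$ and its first two derivatives are within $o(1)$ of those of $(1-\lambda)f+\lambda g_0$. The second derivative of the latter is bounded below, over $B_1$ independently of $\delta$. So $M$ is positive and $r$-convex if we choose $\delta$ small and then $T$ large.
\end{prf}

\section{Corrugations}\label{corr}
We now turn a section $G(p,q)$ with mean $u$ into the slope of an actual fibration, by putting $q=\varphi_np$ for large $n$.

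\subsection{Rescaling}
Around each point $p$ choose coordinates $(x,y,t)$ centred at $p$ in which
$$\omega=dt+y\,dx,\qquad X=\partial/\partial t,$$
and $\partial/\partial x\in E^u$, $\partial/\partial y\in E^s$ along the axis $x=y=0$. By compactness these charts may be chosen from a family which is bounded in $C^\infty$. Fix a Riemannian metric on $U$ and put
$$\epsilon_n(p)=1/|D\varphi_n(Z_p)| .$$
This is a smooth function. It is comparable to the inverse of the unstable expansion, and tends to zero uniformly.

\begin{prp}\label{resc}
On a fixed cube about the origin the maps
$$(x,y,t)\mapsto\varphi_n(\epsilon_n(p)x,\epsilon_n(p)y,t)$$
are bounded in every $C^k$, uniformly in $p$ and $n$. Each limit as $n\rightarrow\infty$ has the form $\varphi_t\upsilon(x)$, where $\upsilon$ is an immersed arc in a strong unstable leaf, and the arcs $\upsilon$ form a compact family.
\end{prp}
\begin{prf}
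Write $\varphi_n$ as a composition of maps between charts centred along the orbit of $p$, with time steps between $1$ and $2$. On the transversals the $j$th map has derivative ${\rm diag}(\lambda_j,\lambda_j^{-1})$ at the origin. Rescale $x$ and $y$ in the $j$th chart by $\epsilon^{(j)}=\epsilon_n(p)|\lambda_0\cdots\lambda_{j-1}|$. The last of these numbers is comparable to $1$ and they decay geometrically backwards, so their sum is bounded.

The $j$th map becomes $\pm\,{\rm diag}(1,\lambda_j^{-2})$ plus a term which vanishes to second order at the origin and is $O(\epsilon^{(j)})$ in $C^k$. The accompanying shift in $t$ is also $O(\epsilon^{(j)})$. The products of the linear parts are bounded and the errors are summable. So on a small cube the compositions are bounded in $C^k$, and their $x$-derivatives are bounded away from zero.

Finally, $\epsilon_nD\varphi_n$ annihilates weak stable vectors in the limit, and the unstable component of $\partial/\partial y$ tends to zero as the region shrinks to the axis. So a limit is independent of $y$, and its $x$-derivative lies in $E^u$.
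\end{prf}

We also need the equidistribution of unstable arcs. Let $\upsilon$ range over the compact family above, $k$ over a compact family of piecewise continuous weights, and $P$ over a compact family of continuous functions on $U$ with integral zero. Then, uniformly,
\begin{equation}\label{equi}
\int k(x)\,P(\varphi_l\upsilon(x))\,dx\rightarrow0\quad\mbox{as }l\rightarrow\infty .
\end{equation}
This is the usual consequence of the mixing of a contact Anosov flow, obtained by thickening the arc in the weak stable direction. To see that it is uniform in $b$ too, recall that it is enough to test arcs of length between $1$ and $2$ carrying the conditional densities of $\mu$. These depend continuously on $b$, and the flow takes each of them to a convex combination of others. So an estimate at one time and one parameter persists for all later times and nearby parameters.

\subsection{The Hamiltonian}
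\begin{prp}\label{ham}
Let $G$ be a positive regular section of $L$ over $U\times U$ whose mean is $u$ and which equals $u$ over $B_0$, and let $\epsilon>0$. Then there is a time $n$ and a continuous family of smooth contact isotopies $\Psi_s$, $0\le s\le1$, trivial over $B_0$, with the following properties. The map $\Psi_s$ and the function $\Psi_s^*\omega/\omega$ are uniformly within $\epsilon$ of the identity and of $1$ respectively, and the slope $u_s$ of $\Psi_{s*}Z$ satisfies
$$\|u_s-(1-s)u-sG(\,\cdot\,,\varphi_n\,\cdot\,)\|_3<\epsilon .$$
\end{prp}
\begin{prf}
The function $P=d\omega(Z^s,Z^u)(1-G/u)$ on $U\times U$ is regular, has mean zero and vanishes over $B_0$. In the notation of Proposition \ref{slope} it is $z^2(u-G)$. At the cost of an arbitrarily small error in its first three derivatives along the flow, we may assume that $P$ is smooth. To do this, cut it off near $B_0$, approximate it by a convolution along the flow, replace the function being convolved by a uniformly close smooth one, and subtract the mean.

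Let $\kappa(s)$ be an even function with small support, equal to $|s|/2$ near $0$ and smooth elsewhere. For times $n$ and $l$ define the smooth function
$$h_n(p)=\epsilon_n(p)^2\int\kappa(s)\,P\big(p,\ \varphi_{n+l}\exp(s\epsilon_n(p)Z)p\big)\,ds ,$$
and let $\Psi_s$ be the flow of the contact vector field with Hamiltonian $h_n$. In our coordinates the vector field with Hamiltonian $h$ is
\begin{equation}\label{cvf}
h_y\frac\partial{\partial x}+(yh_t-h_x)\frac\partial{\partial y}+(h-yh_y)\frac\partial{\partial t}.
\end{equation}

Fix $l$ and take any sequence of points $p_n$ and parameters $b_n$ with $n\rightarrow\infty$. Rescale $x$ and $y$ by $\epsilon_n(p_n)$ in the chart at $p_n$. Pass to a subsequence along which the parameters, the points, the charts and the maps of Proposition \ref{resc} converge, with $p_n\rightarrow p$. In the rescaled coordinates we have smooth convergence
$$\epsilon_n(p_n)Z\rightarrow z(t)\Big(\frac\partial{\partial x}+u(t)\frac\partial{\partial y}\Big),\qquad\frac{\epsilon_n}{\epsilon_n(p_n)}\rightarrow\frac1{|z|v},$$
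where $v(x,t)=|\partial_x\varphi_t\upsilon(x)|$. Hence on a smaller fixed cube $h_n/\epsilon_n(p_n)^2$ converges smoothly to
$$H(x,t)=\frac1{z^2}\int\frac{\kappa(v\,(x'-x))}{v}\,P(\varphi_tp,\varphi_{l+t}\upsilon(x'))\,dx' ,$$
which is independent of $y$. Near $x'=x$ the kernel is exactly $|x'-x|/2$, so
$$H_{xx}=z^{-2}P(\varphi_tp,\varphi_{l+t}\upsilon(x))+H_1 .$$
Both $H_1$ and $H_x$ are integrals of $P$ against piecewise smooth weights from a compact family which does not depend on $l$. The derivatives of $P$ along the diagonal flow also have mean zero. So by (\ref{equi}), $H_x$, $H_1$ and their first three $t$-derivatives are as small as we please once $l$ is large. Fix such an $l$, which serves for all sequences.

In the rescaled coordinates the vector field (\ref{cvf}) converges smoothly to $-H_x\,\partial/\partial y$. As $H_x$ is small, its flow from a neighbourhood of the axis stays in the cube, and $\Psi_s$ converges smoothly to the shear $y\mapsto y-sH_x(x,t)$. Rescaling $x$ and $y$ by the same factor does not change slopes, and on the axis the coordinate slope is the one defined by $E^u$ and $E^s$. So along the orbit of $p_n$ the slope $u_s$ converges, with its $t$-derivatives, to $u-sH_{xx}(0,t)$. Up to the small errors already allowed for, this is
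$$(1-s)u(t)+sG(\varphi_tp,\varphi_{l+t}\upsilon(0)),$$
and $\varphi_l\upsilon(0)$ is the limit of $\varphi_{n+l}p_n$.

Since the sequence was arbitrary, the required estimate holds for large $n$, with $n+l$ as the time in the statement. The same convergence shows that the vector field is $O(\epsilon_n)$ and that $Xh_n=O(\epsilon_n^2)$. The latter function is the logarithmic derivative of the conformal factor, which gives the other two assertions.
\end{prf}

\subsection{Negative curvature}
\begin{thm}\label{main}
Let $\Sigma$ be a closed oriented surface of genus greater than one.
\begin{enumerate}
\item If $F$ is a Finsler metric on $\Sigma$ with Anosov geodesic flow and $\epsilon>0$, then $F$ is equivalent to a Finsler metric $F_1$ of negative curvature with $e^{-\epsilon}F\le F_1\le e^\epsilon F$.
\item A family of Anosov Finsler metrics over $B$ which is negatively curved over $B_0$ is homotopic to a negatively curved family. The homotopy is constant over $B_0$ and moves each metric within its equivalence class.
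\item In the $C^\infty$ topology, the inclusion of the negatively curved Finsler metrics in the Anosov Finsler metrics is a homotopy equivalence.
\end{enumerate}
\end{thm}
\begin{prf}
We prove the first two statements together, in two steps.

First work with the reversed flow, and let $m$ be its slope. By Proposition \ref{slope}, $m'>0$ and $m$ is $1$-convex over $B_0$. Proposition \ref{mix} with $r=1$ gives a $1$-convex section $G$ with mean $m$, to which we apply Proposition \ref{ham}. The inequalities
$$(1-s)m'+sG'>0,\qquad (1/G)''>0$$
hold on the compact space of all $(s,b,p,q)$. So if the error is small enough, all the new slopes are positive and increasing, and the final one is $1$-convex. By Proposition \ref{slope} the forms $\Psi_s^*\omega$ define a homotopy through equivalent Finsler metrics, constant over $B_0$. At the end of it the slope for the original direction of time satisfies $u''>0$.

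Now start again from these metrics, with the forward flow and $m=u'$. We have $m>0$ and $m'>0$, and $m$ is $2$-convex over $B_0$. Proposition \ref{mix} with $r=2$ gives a $2$-convex section $M$ with mean $u'$. Put
$$G(t)=\int_{-\infty}^tM(s)\,ds .$$
The integral converges exponentially, so $G$ is regular. Its mean is $u$, it equals $u$ over $B_0$, and $G'=M$. Apply Proposition \ref{ham} again. As before the intermediate slopes are increasing, and the derivative of the final one is $2$-convex. By Proposition \ref{slope} its curvature is negative. In both steps the conformal factor is as close to $1$ as we wish, which gives the estimate for $F_1$.

Taking $B_0=\partial B$ shows that the inclusion is a weak homotopy equivalence. Both spaces are open subsets of a Fr\'echet space, so it is a homotopy equivalence \cite{Pal}.
\end{prf}

\begin{rmks}

\noindent 1. Negative curvature makes both $u$ and $1/u$ convex, and convexity of $u$ survives any averaging of $u$. This is why the second step cannot be used alone, and why the first has to average $1/u$ instead.

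\noindent 2. The theorem applies to the embedded surfaces of \cite{DP}, which have regions of positive curvature. Each of them is thus a uniform limit of negatively curved Finsler metrics, all with its own geodesic flow. For Riemannian metrics nonpositive curvature is preserved by uniform limits.
\end{rmks}

\section{Uniformization}
\subsection{Flat connections}
For a negatively curved Finsler metric, the holonomy of the connection of \cite{Hit} is the action of $\Gamma$ on the symplectic cylinder $\OO$ of oriented geodesics in the universal covering. To give the connection Hamiltonians is to lift this action to a principal $\R$-bundle over $\OO$, preserving a connection form $\omega$ whose curvature is the symplectic form. Here the bundle is the unit tangent bundle of the universal covering, and its quotient by $\Gamma$ is $U$ with its geodesic flow.

Conversely, call a flat Hamiltonian connection {\it Anosov} if its lifted holonomy acts freely and properly, with quotient a manifold $N$ diffeomorphic to $U$ on which the Reeb flow of $\omega$ is Anosov. So let $N$ be diffeomorphic to $U$ and carry a smooth contact form $\omega$ with Anosov Reeb flow $\varphi_t$. We have to recover a metric from it.

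Fix a hyperbolic metric $\Sigma=\Gamma\backslash\HH$. In this section $U$ denotes its unit tangent bundle, with frame $X,Y,Z$ and dual frame $\omega_0,\theta,\eta$, and $\tilde U$ is the unit tangent bundle of $\HH$. By Ghys's theorem \cite{Gh} there is a homeomorphism $N\rightarrow U$ taking oriented orbits to oriented geodesics. Let $\tilde N$ be the covering which corresponds to $\tilde U$. It is a principal $\R$-bundle over its orbit space $\OO$, a smooth surface on which $\Gamma$ acts. A point $\gamma\in\OO$ is determined by the forward and backward endpoints $\xi\ne\zeta$ in $\partial\HH$ of the corresponding geodesic.

The weak stable leaves are the sets $\xi={\rm const}$ and the weak unstable leaves are the sets $\zeta={\rm const}$. In three dimensions these foliations are of class $C^1$. They therefore give the circle $\partial\HH$ two $\Gamma$-invariant $C^1$ structures $S_+$ and $S_-$, for which $(\xi,\zeta)$ are $C^1$ coordinates on $\OO$.

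\subsection{Densities at infinity}
The visual measure $\vis_x$ of a point $x\in\HH$, of total mass $2\pi$, is usually singular for these structures. We approximate it by a variant of Patterson's construction \cite{Pat}.

\begin{prp}\label{dens}
For large $T$ there is an equivariant family of measures $\nu_x^+=h^+(x,\xi)\,d\xi$ of mass $2\pi$ on $S_+$, where $h^+$ is positive, smooth in $x$, and continuous together with its $x$-derivatives, such that:
\begin{enumerate}
\item the $x$-derivatives of $\log h^+$ are bounded, and its derivative in the direction of $\xi$ is at least $c>0$, independently of $T$;
\item $\nu^+_x\rightarrow\vis_x$ weakly as $T\rightarrow\infty$, uniformly in $x$.
\end{enumerate}
The same holds for $S_-$.
\end{prp}
\begin{prf}
A partition of unity on $\HH$ gives an equivariant positive density $h_0(x,\xi)d\xi$ which is smooth in $x$. Let $x_t$ be the point at distance $t$ from $x$ towards $\xi$. Through the orbit equivalence, $h_0$ defines a continuous norm on $E^u$, so $h_0(x_t,\xi)$ grows exponentially with $t$. Replacing $\log h_0(x,\xi)$ by the average of $\log h_0(x_t,\xi)$ over a long interval, we may assume $X\log h_0\ge2c>0$. Put
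$$h(x,\xi)=\frac1T\int_T^{2T}e^{-t}h_0(x_t,\xi)\,dt .$$
In the upper half-plane with $\xi=\infty$, the map $x\mapsto x_t$ multiplies the height by $e^t$. It preserves the unit vector field $X$ pointing to $\xi$, and contracts the unit horocyclic field $X^\perp$ by $e^{-t}$. So the derivatives of $\log h$ are bounded, $X\log h\ge2c$, and
\begin{equation}\label{conf}
|X^\perp h|\le Ce^{-T}h,\qquad Xh-h=\frac1T\Big[e^{-t}h_0(x_t,\xi)\Big]_T^{2T}.
\end{equation}

The mass of $e^{-t}h_0(x_t,\xi)d\xi$ is bounded above and below. To see this, divide the circle into about $e^t$ arcs of visual angle about $e^{-t}$ from $x$. For $\xi$ in one arc the points $x_t$ are a bounded distance from a single point, from which the arc has visual angle bounded below. By cocompactness the integral of $h_0(x_t,\xi)$ over the arc is comparable to $1$.

Let $\mathcal P(x,\xi)$ be the Poisson kernel normalized at a point $o$. It satisfies $X\mathcal P=\mathcal P$ and $X^\perp\mathcal P=0$. By (\ref{conf}) the gradient in $x$ of $h/\mathcal P$ tends to zero in $L^1(d\xi)$, locally uniformly in $x$. So any weak limit of $h\,d\xi$ is of the form $\mathcal P(x,\xi)\,d\nu(\xi)$ with $\nu\ne0$. Its mass is a $\Gamma$-invariant harmonic function, hence constant, and by the uniqueness of the Poisson representation $\nu$ is a multiple of $\vis_o$.

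Now normalize $h$ to have mass $2\pi$. The logarithm of the normalizing factor has bounded derivatives and its oscillation tends to zero, so its gradient tends to zero too. This gives both statements.
\end{prf}

\subsection{Orbits as curves}
\begin{prp}\label{curves}
There is a smooth function $\lambda$ on $U$ with $|\lambda|<1$, and a smooth equivariant submersion $\Pi:\tilde U\rightarrow\OO$ whose fibres are the orbits of $X+\lambda Z$. The map $\xi\circ\Pi$ is a $C^1$ diffeomorphism from each circle $U_x$ to $S_+$.
\end{prp}
\begin{prf}
On $\HH\times\OO$ let $\Theta_0(x,\gamma)=\vis_x[\zeta,\xi]-\pi$. This is a function of the signed distance from $x$ to the hyperbolic geodesic $\gamma$, with a simple zero on the geodesic. Let $\delta^\pm(x,\cdot)$ be the primitive of $\nu_x^\pm-\vis_x$ on the circle which has mean zero for $\vis_x$, and put
$$\Theta=\Theta_0+\delta^+(x,\xi)-\delta^-(x,\zeta).$$
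By Proposition \ref{dens} the functions $\delta^\pm$ tend to zero uniformly and their $x$-derivatives are bounded, so these derivatives tend to zero as well. Moreover $\Theta$ is invariant and $C^1$ in $\gamma$, with $\Theta_\xi=h^+$ and $\Theta_\zeta=-h^-$.

Take $T$ large and work in the region $|\Theta_0|\le1$, which is compact modulo $\Gamma$. For each $\gamma$ the zero set of $\Theta(\cdot,\gamma)$ is a curve $I_\gamma$ which is $C^2$-close to the geodesic, so its geodesic curvature is small. Its unit tangent $v$ points almost towards $\xi$ and almost away from $\zeta$. By Proposition \ref{dens},
\begin{equation}\label{twist}
\Theta_\xi>0>\Theta_\zeta,\qquad v\log|\Theta_\xi/\Theta_\zeta|>0 .
\end{equation}
All of this persists if we replace $\Theta$ by a smooth invariant function which, together with its first two $x$-derivatives, is $C^1$-close to it. We do so, and let $I$ be the smooth hypersurface $\Theta=0$.

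Both projections $I\rightarrow\HH$ and $I\rightarrow\OO$ are submersions. Consider the map $\iota:I\rightarrow\tilde U$ given by $\iota(x,\gamma)=(x,v)$. The fibre of $I$ over $x$ is tangent to $\Theta_\xi\partial_\zeta-\Theta_\zeta\partial_\xi$. If we differentiate the conormal $d_x\Theta$ in this direction and evaluate on $v$, we get $\Theta_\xi\,v\Theta_\zeta-\Theta_\zeta\,v\Theta_\xi$, which is nonzero by (\ref{twist}). So $v$ turns at a nonzero rate along the fibre, and $\iota$ is a local diffeomorphism.

On the compact quotients $\iota$ is uniformly close to a homeomorphism, namely orthogonal projection to the hyperbolic geodesics. It is therefore a diffeomorphism. Let $\Pi$ be $\iota^{-1}$ followed by projection to $\OO$, and let $\lambda$ be the geodesic curvature of the curves $I_\gamma$. On $U_x$ the map $\xi\circ\Pi$ is a local diffeomorphism because $\Theta_\zeta\ne0$, and it has degree one because it is close to the endpoint map.
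\end{prf}

\subsection{The metric}
The circles $\Pi(U_x)$ in $\OO$ need not lift to closed Legendrian curves in $\tilde N$. We correct this by replacing each point of $\Sigma$ by a circle of suitable radius, using the flow of $Y$ which appears in the first theorem of \cite{Hit}.

\begin{thm}\label{unif}
Let $\omega$ be a smooth contact form with Anosov Reeb flow on a manifold $N$ diffeomorphic to the unit tangent bundle of $\Sigma$. Then there is a Finsler metric of negative curvature on $\Sigma$, and a diffeomorphism from its unit tangent bundle to $N$ which pulls $\omega$ back to its canonical form. Consequently a flat Hamiltonian connection is that of a negatively curved Finsler metric if and only if it is Anosov.
\end{thm}
\begin{prf}
Since a principal $\R$-bundle has sections, $\Pi$ lifts to a smooth equivariant map $j_0:\tilde U\rightarrow\tilde N$. Then $\alpha_0=j_0^*\omega$ is a one-form on $U$, and the kernel of $d\alpha_0$ is spanned by $X+\lambda Z$. So
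$$d\alpha_0=\varrho\,(\eta-\lambda\omega_0)\wedge\theta$$
for a nowhere vanishing function $\varrho$. Let $\psi_r$ be the flow of $Y$ and put $\Phi(v,r)=\psi_r(v)$. As computed in \cite{Hit},
$$\Phi^*\theta=\theta+dr,\quad\Phi^*\omega_0=\cosh r\,\omega_0-\sinh r\,\eta,\quad\Phi^*\eta=\cosh r\,\eta-\sinh r\,\omega_0 .$$
Hence
\begin{equation}\label{vel}
i_Z\Phi^*d\alpha_0=\varrho\,(\cosh r+\lambda\sinh r)(\theta+dr),
\end{equation}
with $\varrho$ and $\lambda$ evaluated at $\psi_r(v)$. The coefficient never vanishes because $|\lambda|<1$.

Let $A(x,r)$ be the integral of $\Phi^*\alpha_0$ over $U_x\times\{r\}$. Up to sign, $dA$ is the integral of (\ref{vel}) around the circle. At $v\in U_x$ the form $\theta$ is a unit covector at $x$, which rotates once with $v$. It follows that $|\partial_rA|\ge c\cosh r$ and $|d_xA|<|\partial_rA|$. So the equation $A=0$ defines a smooth function $r(x)$ on $\Sigma$ with $|dr|<1$.

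Put $\Psi(v)=\psi_{r(x)}(v)$ for $v\in U_x$. Then $\Psi^*(\theta\wedge d\theta)=(1+dr(Y))\,\theta\wedge d\theta$ is nowhere zero, and $\Psi$ is homotopic to the identity, so it is a diffeomorphism of $U$. The form $\Psi^*\alpha_0$ has integral zero over each fibre. After moving $j_0\Psi$ along the flow by a function on $U$, we therefore obtain an equivariant lift $j$ of $\Pi\Psi$ such that $\alpha=j^*\omega$ vanishes on $Z$.

This makes $v\mapsto\alpha_v$ a closed curve in $T_x^*\Sigma$. By (\ref{vel}) its velocity is a nonzero multiple of $\theta+dr$. As $|dr|<1$, this covector turns at a nonzero rate through a total angle $2\pi$, so the curve is strongly convex.

We can still move $j$ along the flow by a function $f$ on $\Sigma$, replacing $\alpha$ by $\alpha-df$, and we use this to put the origin inside the curves. Modulo $X+\lambda Z$, the vector $\Psi_*Z$ is a nonzero multiple of $Z$. So by Proposition \ref{curves} the circle $j(U_x)$ meets each weak stable leaf exactly once, and transversally. The strong stable leaves of $\tilde N$ form a principal $\R$-bundle over $S_+$, and in a continuous trivialization this circle defines a section $\tau_x(\xi)$. On each weak stable leaf $\omega$ is the differential of the fibre coordinate $\tau$. Thus $d_x\tau_x(\xi)=\alpha_v$, where $v\in U_x$ is the point which corresponds to $\xi$.

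The Margulis measure \cite{Mar} is a $\Gamma$-invariant measure on the space of strong stable leaves. It has the form $e^{h\tau}d\tau\,d\nu(\xi)$, where $h>0$ is the topological entropy and $\nu$ has full support. The measure of the region below the section $\tau_x$ is a function on $\Sigma$, and hence so is
$$f(x)=\frac1h\log\int e^{h\tau_x(\xi)}\,d\nu(\xi).$$
This function is $C^1$, and $df_x$ is the average of the covectors $\alpha_v$ for a probability measure of full support on $U_x$. So $df_x$ lies strictly inside the convex curve. The same holds for a smooth function $C^1$-close to $f$, and we use this function to move $j$.

Now $\alpha$ is the canonical form of a Finsler metric. In particular $j^*(\omega\wedge d\omega)$ is nowhere zero, so $j$ is a local diffeomorphism, and a covering since it descends to compact quotients. It maps each fibre of $\Pi\Psi$, which is a line, onto the corresponding orbit, so it is a diffeomorphism. We have found an Anosov Finsler metric with the given flow, and Theorem \ref{main} replaces it by an equivalent one of negative curvature.

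All the maps are equivariant, so the action of $\Gamma$ on $(\tilde N,\omega)$ is the lifted holonomy of this metric. For a given Anosov connection the two markings may differ by an automorphism of $\Gamma$, which we remove by pulling the metric back by a diffeomorphism of $\Sigma$. The converse holds because negative curvature implies the Anosov property.
\end{prf}

\begin{rmk}
The negatively curved Finsler metrics, taken up to equivalence of their flat connections, are thus the same as the Anosov representations of $\Gamma$ in $SL(\infty,\R)$ in the sense above. As with the classical Teichm\"uller space, one side of the correspondence is defined by a curvature condition and the other by the action of $\Gamma$ alone.
\end{rmk}

\end{document}
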